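\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Find}{\mathtt{Find}}
\title{\bf Almost Optimal Competitive Exploration\\ of Terrains with Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point robot with unlimited vision must see all of an unknown polygonal terrain with $k$ obstacles and $n$ vertices. Its trajectory is compared with the shortest one that explores the same terrain. Albers, Kursawe and Schuierer proved that the ratio is $\Omega(\sqrt k)$ for every algorithm, even a randomized one. The published upper bounds in terms of $k$ are linear for rectilinear terrains, and factorial for arbitrary terrains whose obstacles carry distinct colors.

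We show that $1/2$ is the right exponent. For every $\varepsilon>0$ we give a randomized algorithm with competitive ratio $O(k^{1/2+\varepsilon}+\log^c n)$, where $c$ depends only on $\varepsilon$. The terrain and the obstacles are arbitrary polygons, and the robot knows neither $k$ nor $n$. In particular, the optimal randomized competitive ratio for terrains with $n$ vertices is $n^{1/2+o(1)}$.

\medskip
\noindent{\bf keywords:} exploration, polygon with holes, watchman route, competitive ratio, planar separator.
\end{abstract}

\section{Introduction}

{\bf The background and the problem.}
A robot inspecting an unknown terrain should not walk much farther than it would with a map in hand. Czyzowicz, Ilcinkas, Labourel and Pelc \cite{CILP} showed how to explore a terrain of perimeter $P$ and diameter $d$ with $k$ obstacles at cost $O(P+d\sqrt k)$, which is optimal for the hardest terrains with these parameters. A particular terrain can be much easier, since a long boundary may be visible from a short trajectory. How close can the robot come to the best trajectory of \emph{each} terrain? This question goes back to Deng, Kameda and Papadimitriou \cite{DKP91}.

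A terrain $\cT$ is a closed polygonal region with $k$ holes, called obstacles. Its boundary consists of $k+1$ disjoint simple polygons with $n$ vertices in total. The robot starts at a point $s\in\cT$. From a point $p$ it \emph{sees} every $q$ such that $pq\subseteq\cT$. It keeps a map of the points seen so far, and it can tell which of them are boundary points and which are vertices. It is not told which obstacle a boundary point belongs to. Let $\OPT$ be the length of a shortest trajectory from $s$ that sees all of $\cT$. As usual in search problems, some positive lower bound on $\OPT$ is known, and we take it as the unit of length. A randomized algorithm has \emph{competitive ratio} $r$ on $\cT$ if it sees all of $\cT$ along a trajectory of expected length at most $r\cdot\OPT$. The terrain is fixed before the random choices are made. Requiring a return to $s$ changes the ratio by a factor of at most $2$.

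{\bf Our results.}
For every $\varepsilon>0$ we obtain the competitive ratio
\[
O(k^{1/2+\varepsilon}+\log^c n),\qquad c=c(\varepsilon),
\]
on arbitrary terrains (Theorem~\ref{t:main}). We know of no earlier bound for arbitrary terrains that is sublinear in $k$, even when $n=O(k)$. The exponent matches the lower bound $\Omega(\sqrt k)$ of \cite{AKS} whenever $\log n=k^{o(1)}$.

We cut the terrain into cells by a random grid of mesh about $\OPT/\sqrt k$. The optimal trajectory meets $O(\sqrt k)$ cells, which we call guards. Once in a cell, the robot can cheaply see everything that is visible from it (Section~\ref{s:clear}). What remains is to decide which cells to visit, using only about $\sqrt k$ long trips.

Every unseen point sees a guard, so this resembles an online hitting set problem. However, the robot glimpses distant cells through narrow gaps, and it cannot tell whether two glimpses show the same cell. Our main tool is a recursive random search that either runs into a new guard, or finds a previously unseen point with a guard that is completely mapped (Section~\ref{s:find}). The search ends quickly because each unsuccessful step is likely to push it one level down a shallow hierarchy of separators made of lines of sight. The robot never learns this hierarchy.

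We leave open whether the factor $k^\varepsilon$ and the term $\log^c n$ can be removed.

{\bf Related work.}
Polygons without obstacles can be explored with a constant ratio. This was shown in \cite{DKP98} for rectilinear polygons and in \cite{HIKK} in general. For rectilinear terrains with $k$ obstacles, the ratio $O(k)$ is achieved in \cite{DKP98}. Scenes of convex obstacles were studied in \cite{KP}, with bounds depending on their number and aspect ratio. For arbitrary terrains, the closest earlier result is due to Georges, Hoffmann and Kriegel \cite{GHK}. They obtain the ratio $(k+O(1))!$ when every obstacle has its own color. Unlike ours, their algorithm is deterministic and its ratio does not depend on $n$.

For exploration of weighted graphs, a constant ratio was recently obtained in \cite{BCZ}. There the optimal tour must visit every vertex, while in our problem it only has to see every point.

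We use several known ideas. Cutting a terrain into cells along a grid comes from \cite{CILP}, and shifting the grid at random is familiar from \cite{Arora}. Lemma~\ref{l:table} is the method of doubling and sampling weights \cite{Clarkson,BG}, in the online form used for set cover \cite{AAABN}. Lemma~\ref{l:regions} adapts the path separators of \cite{LT,Thorup} to paths that may cross; non-crossing path systems are treated in \cite{HHZ}. The Lipschitz graphs of Section~\ref{s:clear} are inspired by the decompositions of plane domains in \cite{Jones}.

\section{Cells and guards}

Fix an integer $J\ge8$. Constants in $O(\cdot)$ may depend on $J$. The algorithm is a sequence of \emph{attempts}. Each starts with an empty map and has two parameters, a length $L$ and an integer $m$. Put
\[
\delta=L/m,\qquad M=\lceil m^{1/J}\rceil,\qquad \lambda=\lceil m^{1/(1000J^4)}\rceil .
\]
Until Theorem~\ref{t:main} we study one attempt, and assume that
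\begin{equation}\label{e:good}
\OPT\le L,\qquad k\le m^2,\qquad n\le2^\lambda,\qquad m\ge m_0(J),
\end{equation}
where $m_0(J)$ is sufficiently large. Fix a trajectory $\gamma$ from $s$, of length at most $L$, that sees all of $\cT$.

The robot tiles the plane with closed squares of side $\delta$, shifted uniformly at random. Almost surely, no grid line contains $s$ or a vertex, and no grid point lies on $\partial\cT$. Let $B_0$ and $B$ be the square blocks of side $2m+1$ and $2m+3$ tiles centered at the tile of $s$. Then $\gamma$ lies in the interior of $B_0$.

A \emph{cell} is a component of the intersection of $\cT$ with a tile of $B$. A \emph{door} is a component of the intersection of $\cT$ with a side of such a tile. The cells are the vertices of a planar multigraph $G$, whose edges are the doors shared by two cells. Adding the components of $\cT\setminus B$ as vertices, and the doors on $\partial B$ as edges, gives a multigraph $G^+$. The cells met by a segment in $\cT\cap B$ form a connected set in $G$ of size $O(m)$. Every point of $\cT\cap B$ is joined to $\gamma$ by such a segment. Hence $G$ is connected, and every point of $\cT\cap B$ can be reached from $s$ by a path of length $O(L)$ in $\cT\cap B$.

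A \emph{guard} is a cell that meets $\gamma$. The guards form a connected set in $G$, unknown to the robot.

\begin{lemma}\label{l:guards}
With probability at least $0.9$ there are at most $100m$ guards.
\end{lemma}
\begin{proof}
In expectation $\gamma$ meets the grid lines at most $2L/\delta=2m$ times. Each meeting point lies in at most four cells, and each guard other than the cell of $s$ contains one. Apply Markov's inequality.
\end{proof}

From now on we fix a grid with this property. For a cell $C$, let $t_C$ be one plus the number of holes of $C$ plus the number of its doors that are not bridges of $G^+$. Let $p$ be an interior point of a cell. The \emph{pocket} of a bridge of $G$, relative to $p$, is the side of the bridge that does not contain $p$. A door is \emph{dead for $p$} if it is a bridge of $G$ whose pocket contains no guard.

\begin{lemma}\label{l:topology}
(a) For every set $\mathcal C$ of cells, $\sum_{C\in\mathcal C}t_C=O(|\mathcal C|+m^2)$.\\
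(b) For every $p$, all but $O(m^3)$ edges of $G$ are dead for $p$.
\end{lemma}
\begin{proof}
Remove the grid points of $B$ from $\cT$. The resulting space has $k+O(m^2)=O(m^2)$ holes. It is glued from the vertices of $G^+$ along disjoint intervals, one per edge. So the cycle rank of $G^+$ plus the total number of holes of cells is $O(m^2)$. In the subgraph formed by the non-bridges, all degrees are at least $2$, and $\sum_v(\deg v-2)$ is at most twice the cycle rank. This proves (a).

For (b), repeatedly delete from $G$ non-guard vertices of degree one. A deleted edge is dead for $p$ unless it separates $p$ from the guards. There are $O(m)$ such exceptions, since a segment from $p$ to $\gamma$ meets all of them. The remaining graph has $O(m)$ guards and cycle rank $O(m^2)$, and its leaves are guards. It is therefore a union of $O(m^2)$ paths, possibly closed, whose inner vertices are non-guards of degree two. Every cell is at distance $O(m)$ from a guard, so each of these paths has $O(m)$ edges.
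\end{proof}

A \emph{node} is a vertex of $\cT$ or an endpoint of a door. A \emph{chord} is a maximal segment of $\cT\cap B$ containing two nodes. A point is \emph{generic} if it lies on no line through two nodes. A \emph{witness} of $p$ is a segment $py$ in the interior of $\cT$ that contains no node and ends at an interior point $y$ of a guard. Let $\cY$ be the family of all sets of cells of the following kinds:
\begin{enumerate}
\item[(i)] the cells met by a segment of $\cT\cap B$;
\item[(ii)] the cells containing a point visible from a given point $p$;
\item[(iii)] the cells in $B_0$ that can be joined to a given point $p$ by a segment avoiding $\partial\cT\setminus Z$. Here $Z$ consists of at most two boundary segments, each leading from a common point $p_0$ (excluded from $Z$) to a vertex.
\end{enumerate}

\begin{lemma}\label{l:count}
(a) Every generic point of $\cT$ has a witness.\\
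(b) Every cell is met by a chord that also meets a guard.\\
(c) There is an absolute integer constant $\alpha$ such that the numbers of cells, of chords and of sets in $\cY$ are at most $2^{\alpha\lambda}$.
\end{lemma}
\begin{proof}
(a) The set visible from a generic point $p$ is the closure of its interior, and it contains a point $y_0\in\gamma$. Guards cover a neighborhood of $y_0$ in $\cT$. Choose $y$ in this neighborhood, visible from $p$, interior to a cell, and off the lines joining $p$ to nodes.

(b) If the cell is a guard or touches one, extend a suitable edge of the cell. Otherwise some segment of $\cT\cap B$ joins one of its doors to a door of a guard. Keeping its ends on these doors, translate its line until the segment contains a node. Then rotate it about this node until it contains a second one, and extend it.

(c) The numbers of nodes, cells and chords are polynomial in $n+m$. A set in $\cY$ is determined by $O(1)$ choices of cells or vertices, and by the orientations of all triples formed from the nodes and two variable points. A collection of $N$ polynomials of bounded degree in four real variables has $O(N^4)$ sign patterns \cite{PR}. So $|\cY|$ is polynomial in $n+m$ as well.
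\end{proof}

\section{Clearing a cell}\label{s:clear}

To \emph{clear} a cell $C$ is to walk inside $C$ until every point of $\cT$ visible from $C$ has been seen. Following the whole boundary of $C$ would do this, but could cost far more than $\OPT$. We bound the cost in terms of $t_C$ and the length $\mu_C$ of the part of $\gamma$ in $C$.

Let $W$ be the set of points visited so far while clearing $C$. In this section, ``seen'' means seen from $W$. When the robot first touches a door of $C$, it walks along the whole door and comes back. These detours cost $O(\delta)$ in total. A \emph{face} is a component of $C\setminus W$. A face is \emph{finished} if it has been entirely seen, and each door contained in it is a bridge of $G^+$ whose side away from $C$ has been entirely seen. The robot can recognize a finished face from its map. When all faces are finished, $C$ is cleared.

Let $A$ be the union of $\gamma\cap C$ and the following doors of $C$: those met by $\gamma$, those that are not bridges of $G^+$, and the bridge separating $C$ from $s$, if there is one.

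\begin{lemma}\label{l:A}
The set $A$ has length at most $\mu_C+4\delta$ and at most $t_C$ components. Every point of $C$ is joined to $A$ by a segment in $C$. Every unfinished face meets $A$.
\end{lemma}
\begin{proof}
If $\gamma$ leaves $C$ through a bridge, it can return only through the same door. So each component of $A$ contains $s$, the bridge leading to $s$, or a non-bridge. This gives the first claim.

A segment from a point of $C$ to $\gamma$ either ends in $C$ or leaves it through a door contained in $A$. This gives the second claim.

An unfinished face contains an unseen point, a door included in $A$, or a bridge that separates an unseen point from $\gamma$. In the first and third cases, take a segment from the unseen point to $\gamma$. It meets the face, it meets $A$, and it avoids $W$. Its intersection with $C$ is connected, so the face meets $A$.
\end{proof}

The robot works on a face $F$ through a \emph{lid}. This is one side of a polygonal curve $f\subseteq W$ that runs along the boundary of $F$. The rest of that boundary is treated as a wall. The lid has both ends on the wall, or is a closed curve. A lid is \emph{straight} if it has no corners. Otherwise it will be either \emph{convex}, with all angles on the side of $F$ equal to $3\pi/2$, or \emph{concave}, with all these angles less than $\pi$.

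An operation on $f$ walks new curves in $F$, and may \emph{sweep} a part of $F$, which becomes finished. The \emph{new lids} are the maximal curves, made of $f$ and the new curves, that border the unswept part between consecutive contacts with the wall. Put $\ell_0=\delta2^{-\lambda}$. The \emph{scale} of $f$ is the least number $\ell\ge|f|$ of the form $2^i\ell_0$ with $i\ge0$. Let $Q_f$ be a square of side $4\ell$, with corners in the lattice $\ell\mathbb Z^2$, that contains $f$ at distance at least $\ell$ from its boundary. There are four operations.

\begin{description}
\item[Raise] (for a straight lid). Regard $f$ as horizontal, with $F$ above it. Let $u(x)$ be the distance from $x\in f$ up to the boundary of $F$; the robot sees it from $f$. Let $g$ be the largest $1$-Lipschitz function that is at most $u$ and vanishes at the ends of $f$. Walk the graph of $g$, sweeping the region below it. Between consecutive contacts with the wall, $g$ rises with slope $1$ and then falls with slope $-1$. We call the resulting lids \emph{tents}. One side of a tent may be missing.

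\item[Box] (for a convex lid). From each corner, follow the bisector into $F$ until it reaches the wall or $\partial Q_f$. In the latter case, follow $\partial Q_f$ in both directions as far as the wall allows. The new lids are the outer sides of these arcs of $\partial Q_f$, and $O(1)$ concave lids in $Q_f$.

\item[Cut] (for a concave lid). Take consecutive segments $xy$, $yz$ of $f$. Form the closed convex hull of $x$, $z$ and the boundary points of $F$ in the open triangle $xyz$. Walk the side of the hull facing $y$, sweeping the region between it and $xy\cup yz$. This region is visible from $xy\cup yz$, so the robot can compute it. The inner vertices of the new curve lie on the wall. Hence the new lids are straight or concave, have fewer corners than $f$, and have total length at most $|f|$.

\item[Scan.] Walk the entire boundary of the component of $F\cap Q_f$ adjacent to $f$, sweeping this component. Its holes are reached one at a time, each by a segment from the boundary already walked. The new lids are arcs of $\partial Q_f$.
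\end{description}

Call a lid \emph{principal} if it is a tent, or the outer side of an arc of some $\partial Q_f$ that turns a corner of $Q_f$. Every convex lid is principal, and every lid has $O(1)$ segments. To clear $C$, the robot walks an initial segment through its position, crossing the interior of $C$ from boundary to boundary. It then applies the following procedure to both sides of this segment.

\begin{tabbing}
{\bf Procedure} {\tt Push}(lid $f$)\\
1\quad\={\bf if} the face of $f$ is finished {\bf then return}\\
2\>{\bf if} $f$ is principal and $|f|\le\ell_0$ {\bf then} apply Scan\\
3\>{\bf else} apply Raise, Box or Cut, according to the shape of $f$\\
4\>{\bf for} each new lid $f'$, in the order of a walk around the new curves, {\bf do} {\tt Push}$(f')$
\end{tabbing}

A lid is \emph{processed} if its call gets past line 1. Every unswept part of its face borders a new lid. So, by induction, the whole face is finished when the call ends. Several new lids may border the same unfinished face. Only the first is processed, and we call the others \emph{slits}. Thus the wall of a face consists of parts of $\partial C$ and of slits.

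For the analysis, think of each new lid as moved infinitesimally into its face. Let $C^*$ be $C$ cut open along all slits. In $C^*$, each processed lid separates its face from the initial segment.

\begin{lemma}\label{l:network}
There are fewer than $t_C$ slits. There is a connected set $N\subseteq C^*$ of length $O(\mu_C+\delta t_C)$ that contains the initial segment and meets every processed lid.
\end{lemma}
\begin{proof}
Each slit ends on $\partial C$ or on earlier slits. Cutting along it does not disconnect the surface, since its face stays attached through the processed lid. So each cut removes one hole of $C$.

Take $A$, the initial segment, and both sides of every slit. In $C^*$ this set has $O(t_C)$ components and length $O(\mu_C+\delta t_C)$. By Lemma~\ref{l:A}, every point of $C^*$ is within distance $\sqrt2\delta$ of it, measured inside $C^*$. Since $C^*$ is connected, the components can be joined by $O(t_C)$ paths of length at most $2\sqrt2\delta$. The resulting set $N$ meets the face of each processed lid, again by Lemma~\ref{l:A}. Hence it meets the lid.
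\end{proof}

\begin{lemma}\label{l:clear}
Starting from any point of $C$, the robot clears $C$ and returns at cost $O(\lambda(\mu_C+\delta t_C))$.
\end{lemma}
\begin{proof}
Raise, Box and Cut cost $O(|f|)$. A lid that is not principal gives rise, within $O(1)$ generations, only to tents. So it suffices to bound the total length of the processed principal lids longer than $\ell_0$, and the total cost of the scans.

\emph{Long principal lids.} To such a lid $f$, of scale $\ell$, we assign a point of the lattice $(\ell/32)\mathbb Z^2$ within distance $\ell$ of $f$. If $f$ is an arc of a square, take a corner that it turns. This square has its corners in $\ell'\mathbb Z^2$ for some scale $\ell'\ge\ell/16$. If $f$ is a tent, its longer side has length more than $\ell/4$. The right isosceles triangle under this side has inradius more than $\ell/20$, and we take a lattice point in its interior.

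The assigned point is visited or swept by the very operation that creates $f$, so different lids get different points. By Lemma~\ref{l:network}, it lies within distance $2\ell$ of the connected set $N$. There are $O(1+|N|/\ell)$ such lattice points. So the lids of one scale have total length $O(\delta+|N|)$. There are $O(\lambda)$ scales.

\emph{Scans.} Suppose that the swept region contains $v$ corners of $C^*$. It has at most $v$ holes, and cutting at its reflex corners divides it into $O(v+1)$ convex polygons of diameter $O(\ell_0)$. So the scan costs $O(\ell_0(v+1))$. The swept regions are disjoint and $C^*$ has $O(n)$ corners, so the terms $\ell_0v$ add up to $O(n\ell_0)=O(\delta)$.

It remains to count the scans. If a scan of $f$ creates a processed lid, then $N$ crosses the swept region from $f$ to $\partial Q_f$. There are at most $|N|/\ell_0$ such scans. The other scans are applied to pairwise disjoint faces. The outer boundary of such a face has at least three angles less than $\pi$, and at most two of them are on its principal lid. So the face contains a corner of $C^*$, and there are $O(n)$ such scans. Altogether the scans cost $O(\delta+|N|)$.

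These counts also show that the procedure terminates.
\end{proof}

To \emph{clear a segment} is to walk along it and clear every cell that it meets. No cell is cleared twice. We will often use the following fact: a point that is still unseen sees no point of any cleared cell.

\section{Weights and separators}

A \emph{table} assigns weights, initially zero, to a family of \emph{blockers}. The blockers are either all cells or all chords. We identify a segment with the set of cells that it meets.

In an \emph{update}, the robot \emph{names} sets $Y_1,\dots,Y_q\in\cY$, which must avoid all cells cleared up to the end of the previous update. It then \emph{raises} some blockers, each of which must intersect a named set. Raising changes a zero weight to $2^{-\alpha\lambda}$ and doubles a positive weight. Let $\Delta$ be the total increase. The robot draws $\lceil2\alpha\lambda\Delta\rceil$ blockers independently, with probabilities proportional to their increases, and clears them. It needs to know only the raised blockers; the named sets serve the analysis.

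\begin{lemma}\label{l:table}
For any adaptively chosen sequence of updates, the following holds with probability at least $1-2^{-\lambda}$. No blocker is raised more than $\alpha\lambda+1$ times, and each update naming $q$ sets draws $O(\lambda q)$ blockers.
\end{lemma}
\begin{proof}
For $Y\in\cY$, let $\omega(Y)$ be the total weight of the blockers intersecting $Y$. If an update increases $\omega(Y)$ by $\Delta_Y$, then all its draws miss $Y$ with probability at most $e^{-2\alpha\lambda\Delta_Y}$. Hence
\[
e^{2\alpha\lambda\omega(Y)}\cdot\mathbf 1[\text{no drawn blocker has intersected }Y]
\]
is a supermartingale starting at $1$. So the probability that some update ends with $\omega(Y)\ge1$ and $Y$ still missed is at most $e^{-2\alpha\lambda}$. With probability at least $1-2^{-\lambda}$ this happens for no $Y\in\cY$.

In that case every named set has $\omega(Y_i)<1$ when it is named. Thus $\Delta\le q+1$, and only blockers of weight less than $1$ are raised. Both claims follow.
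\end{proof}

The next lemma is used only in the analysis. Put $D=\alpha\lambda+1$.

\begin{lemma}\label{l:regions}
There is a rooted tree with at most $D$ levels whose vertices are sets of cells, called \emph{regions}. The root is the set of all non-guards, and the children of a region are disjoint subsets of it. Each region $U$ has at most three associated chords, and the following holds. If a connected set of non-guards intersects $U$ and avoids the chords of $U$ and of its ancestors, then it is contained in a child of $U$.
\end{lemma}
\begin{proof}
We claim that for every set $U$ of non-guards there are three chords whose removal from $U$ leaves components of size at most $|U|/2$. Taking these components as the children of $U$ gives the tree. The last assertion then follows by induction along the path from the root to $U$.

To prove the claim, we may assume that $G$ has at least three vertices. For each cell $v$ take a chord from Lemma~\ref{l:count}(b). Let $P_v$ be a path in $G$ from $v$ to the cell of $s$ that uses only guards and cells of this chord. Delete parallel edges and extend $G$ to a plane triangulation. Call a set \emph{heavy} if it contains more than half of $U$. It suffices to find a triangle $uvw$ such that deleting the vertices of $P_u\cup P_v\cup P_w$ leaves no heavy component.

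Suppose that there is none. Then for every edge $uv$, deleting $P_u\cup P_v$ leaves a unique heavy component. Let $c(uv)$ be the winding number, modulo $2$, of the closed walk formed by $P_u$, $uv$ and $P_v$ around this component.

Consider a face $uvw$ of the triangulation. The heavy component left by its three paths lies in the heavy components of its three edges. The three closed walks add up, modulo $2$, to the triangle $uvw$. So $c(uv)+c(vw)+c(wu)$ is odd exactly when this component lies inside the triangle. That is true for the outer face and false for all others. But the sum over all faces counts every edge twice, a contradiction.
\end{proof}

\section{Finding a guard}\label{s:find}

The robot would like to raise all cells visible from an unseen point, since one of them is a guard. It can safely identify a cell, however, only after seeing all of it. This section finds a point that sees an entirely seen guard. All points below are picked uniformly from sets of positive area, so they are generic almost surely.

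A door is \emph{shut for $p$} if it is a bridge of $G$ whose pocket does not contain $s$ and has been entirely seen. The robot can recognize shut doors. We record two facts.
\begin{enumerate}
\item[(F1)] A door that is dead for $p$ becomes shut when an adjacent cell is cleared. Indeed, $\gamma$ sees the whole pocket through this door.
\item[(F2)] If a witness of $p$ crosses a shut door, then the cell just before this door is a guard. Indeed, the connected set of guards has members on both sides of the bridge.
\end{enumerate}

A \emph{clue} consists of a point $p$ in a cleared cell, an integer \emph{rank} $j\ge0$, and a list of \emph{items} $(e,R)$. Here $R\subseteq B$ is a rectangle of $w\times w'$ tiles with
\[
\lceil\log_Mw\rceil+\lceil\log_Mw'\rceil\le j,
\]
and $e$ is a known subsegment of a door on $\partial R$, whose line separates $p$ from $R$. The clue is \emph{valid} if, for some item $(e,R)$, some witness of $p$ meets $e$ and ends in $R$.

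If $w>1$, divide $R$ by vertical grid lines into $\min(w,M)$ \emph{slabs} of widths as equal as possible. If $w=1$, divide it in the same way by horizontal lines. These lines are the \emph{splitting lines} of the item. A single tile is its own slab. For a splitting line $X$, consider the points $z\in X\cap R$ such that $pz$ lies in $\cT$ and meets $e$. A \emph{gate} is a maximal segment of such points within one door in $X\cap R$. The robot knows the gates, as it knows everything visible from $p$.

A clue has \emph{targets}, each consisting of one or two segments starting at $p$.
\begin{itemize}
\item If $j\ge1$, there is a target for each item and each of its splitting lines that has a gate. It consists of $pa$ and $pb$, where $a$ and $b$ are the extreme points of the gates on this line. It is \emph{open} while more than $m^8$ of these gates lie in doors that are not shut for $p$.
\item If $j=0$, each $R$ is a tile. For each item such that $p$ sees a point of $e$, the target is one segment from $p$ to $e$. It is \emph{open} while the cell in $R$ containing $e$ has not been entirely seen.
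\end{itemize}
A target that is not open never becomes open again. Put $j_0=2J+2$ and $H=25J(J+1)$.

\begin{lemma}\label{l:refine}
(a) After clearing the cell of a point $x$, the robot can form a clue at $x$ of rank $j_0$ with $O(m^3)$ items. The clue is valid unless this cell is a guard.\\
(b) A clue of rank $j\ge1$ with no open target can be \emph{refined}, without moving, to a clue of rank $j-1$. Refinement preserves validity and multiplies the number of items by at most $m^{10}$.\\
(c) If a valid clue of rank $0$ has no open target, then its point sees an entirely seen guard.
\end{lemma}
\begin{proof}
(a) List each edge $e$ of $G$ at this cell that is not shut for $x$, together with the part of $B$ across the line of $e$. The count follows from (F1) and Lemma~\ref{l:topology}(b). Validity follows from (F2).

(b) Replace $(e,R)$ by the following items. One is $e$ with the slab that it borders. The others are the gates whose doors are not shut, each with the slab beyond it. This gives at most $1+Mm^8$ items.

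Among the witnesses that meet $e$ and end in $R$, take one that crosses the fewest splitting lines inside $R$. If it crosses none, the first item accounts for it. Otherwise it enters its last slab through a gate. If the door of this gate were shut, (F2) would let us shorten the witness to end in the previous slab. So the gate is listed.

(c) The witness ends in the cell of the tile $R$ that contains $e$.
\end{proof}

Every clue below arises by at most $j_0$ refinements from a clue given by (a) or from a clue with one item. It therefore has at most $m^{20J+25}\le M^H$ targets.

An open target leads to a new unseen point. To \emph{probe} an open target of rank $0$, the robot clears it. It then picks and returns a point $x$ of the corresponding cell that was unseen when the probe began. The point $x$, regarded as a segment, is the \emph{link} of the probe. For positive rank the probe is as follows.

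\begin{tabbing}
{\bf Procedure} {\tt Probe}(open target $pa\cup pb$ of the item $(e,R)$ and the line $X$)\\
1\quad\=Among its gates whose doors are not shut, choose one uniformly; let $d$ be its door\\
2\>Clear $pa$, $pb$ and a segment from $p$ to this gate\\
3\>Pick a point $x$ in the pocket of $d$ that was unseen when the probe began\\
4\>Clear a segment from $x$ to $d$\\
5\>{\bf if} $x$ sees a cell met by $pa\cup pb$ {\bf then}\\
\>\quad clear a segment from $x$ to such a cell (the \emph{link}) and {\bf return} the point $x$\\
6\>{\bf else return} the clue at $x$, of the same rank, with the single item $(d,R')$,\\
\>\quad where $R'$ is the part of $R$ on the same side of $X$ as $p$
\end{tabbing}

\begin{lemma}\label{l:probe}
The door $d$ is dead for $p$ with probability $1-O(m^{-3})$. In this case all lines of {\tt Probe} can be carried out, and a clue returned in line 6 is valid.
\end{lemma}
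\begin{proof}
The gap between two consecutive gates of one door spans, together with $p$, a triangle whose sides lie in $\cT$ and which contains an obstacle. So a door has at most $k+1$ gates. By Lemma~\ref{l:topology}(b), only $O(m^5)$ of the more than $m^8$ eligible gates lie in doors that are not dead.

Let $d$ be dead. It was not shut, so its pocket had an unseen part, which has positive area. By (F1), after line 2 the robot knows the pocket, and all of it is visible from $d$. So lines 3 and 4 are possible.

Suppose that line 6 is reached, and let $xy$ be a witness of $x$. It leaves the pocket through $d$, crossing $X$ towards the side of $p$. The door $d$ contains neither $a$ nor $b$, since otherwise $x$ would see a cell met by the target. So $d$ lies between $a$ and $b$, and the witness enters the triangle $pab$.

Let $a'$ and $b'$ be the points where $pa$ and $pb$ meet $e$. The witness meets none of $pa$, $pb$ and $e$, the last because $e$ lies in a cell met by $pa$. It cannot cross $X$ again. So it ends in the convex hull of $a',b',b,a$, which is contained in $R'$.
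\end{proof}

A clue returned in line 6 is easy to finish. The procedure {\tt Narrow} clears all its targets. If none remains open, it returns the clue. Otherwise it probes an open one. Since this target is already cleared, the probe must end in line 6, and {\tt Narrow} continues with the new clue. Each repetition removes at least one slab, so it multiplies the width or the height of the rectangle by at most $1-1/(2M)$. Thus {\tt Narrow} clears $O(M^2\log m)$ segments and returns a clue with no open target.

We now define procedures $\Find_{j,h}(x)$ for $0\le j\le j_0$ and $-1\le h\le H$. Each returns a clue of rank $j$ with at most $M^h$ open targets. The point of this clue need not be $x$.
\begin{itemize}
\item $\Find_{j_0,H}(x)$ clears $x$, regarded as a segment, and returns the clue of Lemma~\ref{l:refine}(a).
\item For $j<j_0$, $\Find_{j,H}(x)$ refines the result of $\Find_{j+1,-1}(x)$.
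\item $\Find_{j,h-1}$ is obtained from $\Find_{j,h}$ as shown below, with $\rho=24D^3$.
\end{itemize}

\begin{tabbing}
{\bf Procedure} {\tt Run}$(x)$\\
1\quad\ \=$\kappa:=\Find_{j,h}(x)$\\
2\>Draw $8DM\lambda$ open targets of $\kappa$ uniformly and independently, if there are any\\
3\>Clear the drawn targets and {\bf return} $\kappa$\\[2mm]
{\bf Procedure} $\Find_{j,h-1}(x)$\\
1\>$\kappa:=$ {\tt Run}$(x)$\\
2\>{\bf rep}\={\bf eat} $\lambda D$ times\\
3\>\>Start a new table whose blockers are the chords\\
4\>\>{\bf for} \=$i:=1$ {\bf to} $\rho$ {\bf do}\\
5\>\>\>{\bf if} $\kappa$ has at most $M^{h-1}$ open targets {\bf then return} $\kappa$\\
6\>\>\>Probe a uniformly random open target of $\kappa$\\
7\>\>\>{\bf if} the probe returns a clue $\kappa'$ {\bf then return} {\tt Narrow}$(\kappa')$\\
8\>\>\>$\kappa_i:=$ {\tt Run}$(x')$, where $x'$ is the point returned by the probe\\
9\>\>\>Update the table, naming the segments of the trail of this run\\
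\>\>\>and raising every chord that meets a cell of the trail\\
10\>\>$\kappa:=\kappa_i$ for a uniformly random $i\in\{1,\dots,\rho\}$\\
11\>{\bf abort}
\end{tabbing}

The \emph{trail} of a run consists of all segments cleared during the run, except those drawn by tables. For a run in line 8 it also includes the link of the preceding probe. We regard a trail as a set of cells too. It has two properties.

First, a trail is connected. Each of its segments starts at the initial point of the run or at a point picked during the run. Each point picked during the run is attached by its probe to a cell met by an earlier segment of the trail.

Second, the trail in line 9 avoids all cells cleared before the probe in line 6 began, because its segments start at points that were unseen then. So the update is legitimate. The robot can perform it, since every chord that meets a cleared cell has been seen in full.

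The outermost call is $\Find_{0,-1}$. It is aborted as a whole if an inner call aborts, if an instruction cannot be carried out, or if it is about to clear more than $M^3$ segments. The following lemma is the core of the analysis.

\begin{lemma}\label{l:find}
Suppose that $x$ was unseen at a time $t$ preceding the call $\Find_{0,-1}(x)$. With probability at least $1-m^{-2}$, one of the following happens: a new guard is cleared between $t$ and the end of the call, or the call returns a clue whose point sees an entirely seen guard.
\end{lemma}
\begin{proof}
We stop following the execution as soon as a guard has been cleared after time $t$. Until then no trail contains a guard, since all cells of a trail are cleared after $t$. If $\kappa$ is the result of a run, let $U(\kappa)$ be the deepest region of Lemma~\ref{l:regions} that contains the trail of this run. We also stop at the first of the following \emph{accidents}.
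\begin{enumerate}
\item[(A1)] A probe chooses a door that is not dead.
\item[(A2)] A table violates the conclusion of Lemma~\ref{l:table}.
\item[(A3)] A run returns $\kappa$, and more than $M^{h-1}/(8D)$ of the targets that were open in its line 2 are not contained in $U(\kappa)$.
\item[(A4)] A call reaches line 11.
\end{enumerate}
Until we stop, all clues are valid, by Lemmas~\ref{l:refine} and~\ref{l:probe}.

\emph{The number of segments.} Let $\sigma_i$ bound the number of segments cleared by a call with $i$ nested levels of the displayed procedure, so that $\sigma_0=1$. A call with $i+1$ levels makes $O(\lambda^5)$ runs. Each clears $\sigma_i+O(M\lambda^2)$ segments, including its probe, and its update clears $O(\lambda)$ times as many. Therefore
\[
\sigma_{i+1}\le O(\lambda^6)(\sigma_i+M\lambda^2)+O(M^2\log m),
\]
which gives $\sigma_i\le M^2\lambda^{9i}$ for large $m$. There are $(j_0+1)(H+1)\le90J^3$ levels, and $\lambda^{810J^3}\le M$. So the limit $M^3$ is respected, and there are $O(M^3)$ probes, tables, runs and calls. If we never stop, the result is as required by Lemma~\ref{l:refine}(c). It remains to bound the probabilities of (A3) and (A4).

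\emph{Accident (A3).} At most $D$ regions contain the part of the trail formed before line 2 of {\tt Run}, and $U(\kappa)$ is one of them. Suppose that such a region fails to contain more than $M^{h-1}/(8D)$ of the open targets. There are at most $M^h$ open targets, so each draw leaves this region with probability more than $1/(8DM)$. Hence it equals $U(\kappa)$ with probability at most $e^{-\lambda}$. So (A3) has probability at most $De^{-\lambda}$ per run.

\emph{Accident (A4).} Consider one iteration of lines 3--10, and let $U=U(\kappa)$ at its start. Call one of its runs \emph{good} if the target probed before it is contained in $U$, and its trail avoids the chords of $U$ and of the ancestors of $U$. The trail of a good run intersects $U$, thanks to the link. By Lemma~\ref{l:regions} it is contained in a child of $U$.

Line 6 is executed only while $\kappa$ has more than $M^{h-1}$ open targets. Since (A3) has not occurred, the probed target fails to lie in $U$ with probability at most $1/(8D)$. Next, $U$ and its ancestors have at most $3D$ chords. Each of them is raised whenever a trail meets one of its cells, and so this happens at most $D$ times per chord. Thus at most $3D^2=\rho/(8D)$ runs fail to avoid these chords.

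Call the iteration \emph{wasted} if it reaches line 10 before we stop and selects a run that is not good. Given the past, this has probability at most $1/(4D)$. Every other completed iteration moves $U(\kappa)$ to a deeper level. There are only $D$ levels, so any $D$ consecutive completed iterations include a wasted one. A block of $D$ iterations is therefore completed with probability at most $1/4$, and line 11 is reached with probability at most $4^{-\lambda}$.

In total, an accident occurs with probability
\[
O(M^3)\cdot\bigl(m^{-3}+2^{-\lambda}+De^{-\lambda}+4^{-\lambda}\bigr)\le m^{-2}.\qedhere
\]
\end{proof}

\section{Exploring the terrain}

Unseen points outside $B$ may be too far away to visit. We handle them in order of distance, so that the lines of sight to the next one pass through known territory.

\begin{lemma}\label{l:far}
Suppose that all of $\cT\cap B$ has been seen, but not all of $\cT$. Without moving, the robot can compute a set $S\in\cY$ that contains a guard and no cleared cell.
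\end{lemma}
\begin{proof}
The seen set is closed and polygonal. A \emph{window} is a seen segment that lies in the interior of $\cT$, except possibly for its ends, and borders the unseen set along one side. Let $p_0$ be a point of a window that is closest to $B_0$, and let $r\ge\delta$ be its distance from $B_0$.

Every point of $\cT$ within distance $r$ of $B_0$ has been seen. Indeed, the unseen set is open in $\cT$, and moving from an unseen point straight towards $\gamma$ decreases the distance from $B_0$. So otherwise there would be an open set of unseen points at distance less than $r$. A witness in general position of one of them would cross a window closer than $p_0$.

Let $u$ be a direction along the window from $p_0$, and let $v$ be the normal towards its unseen side. For all small $\theta>0$, the point $p=p_0+\theta u+\theta^2v$ is a generic unseen point of $\cT$. Let $S$ be the set of cells in $B_0$ that contain a point $y$ such that $py$ has no seen boundary point. For small $\theta$ this set does not depend on $\theta$, and the robot computes it from its map.

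A witness of $p$ shows that $S$ contains a guard. If $y$ lies in a cleared cell, then $py$ meets $\partial\cT$, and the boundary point on it nearest to $y$ has been seen. So $S$ contains no cleared cell.

Finally, let $Z$ consist of those boundary segments from $p_0$ to a vertex that are unseen near $p_0$. The distance from $B_0$ is a convex function, which has two consequences. All points of $Z$ are at distance more than $r$. Also, the part of $py$ at distance more than $r$ shrinks to $p_0$ as $\theta\to0$, uniformly in $y\in B_0$. So for small $\theta$, the unseen boundary points on $py$ are exactly its points in $Z$. Hence $S$ is a set of kind (iii).
\end{proof}

\begin{tabbing}
{\bf Algorithm} {\tt Attempt}$(L,m)$\\
1\quad\=Choose the grid, and start a table whose blockers are the cells\\
2\>{\bf whi}\={\bf le} $\cT\cap B$ has an unseen point {\bf do}\\
3\>\>Follow a shortest seen path from $s$ to a cell that is not entirely seen, and clear this cell\\
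4\>\>Pick a point $x$ of this cell that was unseen before line 3, and call $\Find_{0,-1}(x)$\\
5\>\>{\bf if} the call returns a clue at a point $p$ {\bf then} update the table,\\
\>\>\quad naming the set of cells that $p$ sees and raising those that are entirely seen\\
6\>\>Return to $s$\\
7\>{\bf while} $\cT$ has an unseen point {\bf do}\\
8\>\>Update the table, naming the set $S$ of Lemma~\ref{l:far} and raising all its cells
\end{tabbing}

An iteration of either loop is called a \emph{round}.

\begin{lemma}\label{l:attempt}
There is a constant $\beta=\beta(J)\ge1$ with the following property. Under (\ref{e:good}), with probability at least $3/4$, {\tt Attempt}$(L,m)$ explores $\cT$ in at most $100m(D+1)$ rounds and at cost at most $\beta m^{1+7/J}L$.
\end{lemma}
\begin{proof}
The updates are legitimate: the point $p$ in line 5 was unseen at the start of its round, and line 8 is covered by Lemma~\ref{l:far}. With probability at least $0.9-2^{-\lambda}-O(\lambda/m)\ge3/4$, Lemma~\ref{l:guards} applies to the grid, Lemma~\ref{l:table} applies to the table, and Lemma~\ref{l:find} applies to all calls in the first $100m(D+1)+1$ rounds. Then each of these rounds clears a new guard or raises a guard. A guard is cleared once and raised at most $D$ times. This bounds the number of rounds.

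A round handles $O(M^3)$ segments, and hence clears $O(mM^3)$ cells. By Lemmas~\ref{l:topology}(a) and~\ref{l:clear}, all clearing walks together cost
\[
O(\lambda)\bigl(L+\delta(m^2\lambda M^3+m^2)\bigr)=O(m\lambda^2M^3L).
\]

It remains to pay for travel. Consider a round of the first loop whose clearing walks cost $E$. The path in line 3 has length $O(L)$, since it is no longer than the seen initial part of a shortest path to an unseen point of $\cT\cap B$. A cell drawn in line 5 is reached by a segment from $p$. Every segment handled in the round meets a cell cleared earlier in the same round, and every point of that cell is visible from its clearing walk. So the initial path, the segments and the clearing walks, with one connection of length $O(\delta)$ per segment, form at all times a connected network of length $O(M^3L+E)$. The robot moves through this network $O(M^3)$ times, at total cost $O(M^6L+M^3E)$.

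In the second loop $\cT\cap B$ is known, so each drawn cell is reached at cost $O(L)$. Summing over the $O(m\lambda)$ rounds gives $O(m\lambda^2M^6L)=O(m^{1+7/J}L)$.
\end{proof}

\begin{theorem}\label{t:main}
For every $\varepsilon>0$ there are a constant $c$ and a randomized algorithm that explores every terrain with $k$ obstacles and $n$ vertices with competitive ratio $O(k^{1/2+\varepsilon}+\log^cn)$. The algorithm knows neither $k$ nor $n$.
\end{theorem}
\begin{proof}
Let $J=\max(8,\lceil4/\varepsilon\rceil)$. The algorithm works in stages $i=1,2,\dots$ In stage $i$, for each $l=1,\dots,i$, it executes {\tt Attempt}$(L,m)$ with
\[
m=2^l,\qquad L=\frac{2^i}{\beta\,l^2\,m^{1+7/J}}.
\]
The attempt is interrupted if it is about to exceed cost $2^i/l^2$ or $100m(D+1)$ rounds, or if it cannot continue. The robot then retraces its steps to $s$. It stops when an attempt has seen all of $\cT$. Stage $i$ costs $O(2^i)$.

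Let $m=2^l$ be the least power of two that is at least $\sqrt k$, $(\log_2n)^{1000J^4}$ and $m_0(J)$. Let $i_0$ be the least integer with $2^{i_0}\ge\beta l^2m^{1+7/J}\OPT$. Since $\OPT\ge1$, we have $i_0\ge l$. So every stage $i\ge i_0$ contains an attempt satisfying (\ref{e:good}), and it ends the exploration with probability at least $3/4$. The expected cost is
\[
O\Bigl(2^{i_0}\sum_{q\ge0}2^q4^{-q}\Bigr)=O(m^{1+8/J})\,\OPT
=O\bigl(k^{1/2+4/J}+\log^{2000J^4}n\bigr)\,\OPT .\qedhere
\]
\end{proof}

The matching lower bound is known.

\begin{theorem}[Albers, Kursawe and Schuierer \cite{AKS}]\label{t:lower}
Every deterministic or randomized algorithm for exploring scenes with $k$ rectangular obstacles has competitive ratio $\Omega(\sqrt k)$.
\end{theorem}

These scenes have $O(k)$ vertices, and every terrain has $k\le n$. Theorems~\ref{t:main} and~\ref{t:lower} therefore determine the exponent.

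\begin{corollary}
The optimal randomized competitive ratio for exploring terrains with at most $n$ vertices is $n^{1/2+o(1)}$. For terrains with at most $k$ obstacles and at most $n(k)$ vertices, where $k^2\le n(k)\le2^{k^{o(1)}}$, it is $k^{1/2+o(1)}$.
\end{corollary}

\end{document}
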